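\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\begin{document}

\title{Optimal parity measurement by dipole induced transparency in lossy cavity-waveguide systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the parity of two three-level dipoles in separate cavities can be measured deterministically with an infidelity approaching $4/(C+8)$, where $C$ is the internal cooperativity. Existing reflection schemes have an error or failure probability of order $1/\sqrt{C}$. The gain comes from detuning each cavity so that a lost photon leaves behind little more than a correctable phase. We prove that $4/(C+8)$ is the exact optimum for every $C$ in the weak excitation limit, over all quantum states of light, all control of the cavities and all feedback. Saturating the dipoles can gain at most a factor of two. We describe the resulting non-destructive Bell measurement for quantum repeaters.
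\end{abstract}

\maketitle

Optical micro-cavities containing single emitters have become a standard interface between stationary qubits and light. One dipole can reverse the response of a cavity-waveguide system even in the weak coupling regime, an effect that Waks and Vu\v{c}kovi\'c named Dipole Induced Transparency (DIT)~\cite{Waks}. They used it to design a non-destructive parity measurement on two separated dipoles. Two such measurements make up the Bell measurement needed in a quantum repeater~\cite{Briegel}, and a Bell measurement of this type has since been demonstrated with trapped atoms~\cite{Welte}.

The accuracy of these operations is governed by the internal cooperativity $C=4g^2/\kappa\tau$. Here $g$ is the vacuum Rabi frequency, $\kappa$ is the energy decay rate of the bare cavity, and $\tau$ is the decay rate of the dipole. In reflection schemes~\cite{Waks,DuanKimble}, a lost photon counts as an error. With the best waveguide coupling, a conditional sign flip retains the photon with probability~\cite{Goto}
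\begin{equation}
R_*=\left(\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}\right)^2\approx 1-\frac{4}{\sqrt C}.
\label{eq:Rstar}
\end{equation}
It was recently shown that passive optics cannot improve on this value, and that multiphoton states do not help when all photons must survive~\cite{Nadarloo}. The same $1/\sqrt C$ scaling appears in the error of direct cavity gates~\cite{Sorensen} and in the failure probability of heralded gates~\cite{Heralded}. Deterministic gates with errors close to $1/C$ have been designed by storing the data in additional levels of the emitter~\cite{Sorensen,Borregaard}. Cat state probes can protect a parity measurement against loss in the line between the cavities~\cite{Sarlette}, but this leaves the loss inside them.

In this paper we show that the square root can be removed with the three-level dipoles of Ref.~\cite{Waks}, and we find the smallest error that remains. Let $\epsilon$ be the infidelity of a Bell state after a parity measurement, averaged over the four Bell states, with no runs discarded. For a measurement that always returns the correct parity, the infimum of $\epsilon$ in the weak excitation limit is
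\begin{equation}
\epsilon_{\min}=\frac{4}{C+8}.
\label{eq:main}
\end{equation}
If the two cavities differ, $C$ is the harmonic mean of their cooperativities. We first give a scheme that approaches this value using photon pairs, linear optics and photon counting. We then prove that no other way of probing the dipoles through their cavities does better. Finally, we drop the weak excitation approximation and show that $\epsilon\geq 2/(C+8)$ still holds.

We consider two cavities, each containing a dipole with qubit states $\ket g$ and $\ket m$ and an excited state $\ket e$. The transition from $\ket g$ to $\ket e$ couples to the cavity, $\ket e$ decays to $\ket g$, and $\ket m$ is uncoupled. Each cavity exchanges energy with one waveguide mode at the rate $\kappa_e$. In a drop filter with two waveguides of coupling rate $\gamma$, this mode is their symmetric combination, which is selected by balanced beamsplitters, and $\kappa_e=2\gamma$. For a single incident photon and a dipole in $\ket g$, the cavity and dipole amplitudes obey exactly
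\begin{eqnarray}
\dot b&=&-\left(i\Delta_c+\frac{\kappa+\kappa_e}{2}\right)b-\sqrt{\kappa_e}\,a_{in}-ig\sigma,\\
\dot\sigma&=&-\left(i\Delta_d+\frac{\tau}{2}\right)\sigma-igb,
\end{eqnarray}
with $a_{out}=a_{in}+\sqrt{\kappa_e}\,b$. Here $\Delta_c$ and $\Delta_d$ are the cavity and dipole frequencies minus the probe frequency. For a dipole in $\ket m$ we set $\sigma=0$. A long pulse is reflected with amplitude $r_x$ and is lost to the leaky modes with amplitude $l_x$, where $x=g,m$ and
\begin{eqnarray}
r_x&=&\frac{z_x-1}{z_x+1},\qquad l_x=-\frac{2\sqrt{\kappa/\kappa_e}}{z_x+1},\\
z_m&=&\frac{\kappa+2i\Delta_c}{\kappa_e},\qquad
z_g=z_m+\frac{\kappa}{\kappa_e}\,\frac{C}{1+2i\Delta_d/\tau}.
\end{eqnarray}
The remaining probability, which vanishes for $x=m$, is that of spontaneous emission.

We look for an operating point where the reflected light depends strongly on the dipole but the probability of leakage hardly does. Choose $\mu$ with $(1+C)^{-1/2}\leq\mu<1$, and define
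\begin{equation}
S=\sqrt{4+C(1-\mu^2)},\qquad \cos\theta=\frac{\mu+1/\mu}{S},
\end{equation}
with $0\leq\theta<\pi/2$. The lower limit on $\mu$ is the condition $\cos\theta\leq1$. We set
\begin{equation}
\kappa_e=\frac{\kappa}{\mu\cos\theta},\qquad
\Delta_c=\frac{\kappa}{2}\tan\theta,\qquad
\Delta_d=\frac{\tau}{2}\,\frac{1+\mu^2}{1-\mu^2}\tan\theta .
\label{eq:point}
\end{equation}
Then $z_m=\mu e^{i\theta}$. Using $1+(2\Delta_d/\tau)^2=C\mu^2/(1-\mu^2)$, we also find $z_g=1/z_m$. It follows that
\begin{equation}
r_g=-r_m\equiv r,\qquad l_g=\mu e^{i\theta}l_m .
\end{equation}
The reflectivity is $R=|r|^2=(S-2)/(S+2)$, which can be rewritten as
\begin{equation}
1-\mu^2=\frac{16R}{C(1-R)^2}.
\label{eq:mu}
\end{equation}
We have $|l_m|^2=1-R$, and a dipole in $\ket g$ emits spontaneously with probability $(1-R)(1-\mu^2)$.

The smallest $\mu$ gives the resonant cavity, with $R=R_*$. There a leaked photon almost certainly comes from the state $\ket m$. At any fixed $R<1$ and large $C$, however, $\mu$ differs from unity only by a term of order $1/C$. The probe then lies between the bare cavity resonance and the resonance shifted by the dipole. Leakage is frequent, but its main effect is to rotate the qubit by the known angle $\theta$. This rotation can be undone if we know which cavity lost the photon.

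To obtain this information we use a photon pair in the state $(\ket1_s\ket1_i+\ket2_s\ket2_i)/\sqrt2$, where the labels denote paths. Signal path $j$ leads to cavity $j$, and the two reflected fields are mixed on a balanced beamsplitter and detected. The idler waits in a delay line. If the signal is detected, we measure the idler in the basis $(\ket1\pm\ket2)/\sqrt2$ and stop. If it is not, we measure the path $j$ of the idler, undo the phase $\theta$ on dipole $j$, and send another pair.

The idler measurement is a delayed choice eraser~\cite{Scully}. Repeating an operation whose failures are harmless follows Lim, Beige and Kwek~\cite{Lim}. Phase kicks from \emph{detected} photons were reversed in the parity scheme of Ref.~\cite{Govenius}, an instance of correction based on a record of the environment~\cite{Gregoratti}. In the present scheme, Eq.~(\ref{eq:point}) and the idler allow us to correct for photons that are never detected.

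To calculate the performance, let $Z=\ket g\bra g-\ket m\bra m$ and $\Pi_\pm=(1\pm Z_1Z_2)/2$. A successful attempt with signal outcome $\nu=\pm1$ and idler outcome $\nu'=\pm1$ applies the operator
\begin{equation}
\frac{r}{2\sqrt2}\,(Z_1+\nu\nu'Z_2)=\frac{r}{\sqrt2}\,Z_1\Pi_{\nu\nu'} .
\end{equation}
After we remove $Z_1$, this is an exact parity projection. It occurs with total probability $R$ for every input. A failed attempt with idler outcome $j$ applies one of two operators to dipole $j$,
\begin{equation}
\sqrt{\tfrac{1-R}{2}}\left(\ket m\bra m+\mu e^{i\theta}\ket g\bra g\right),\qquad
\sqrt{\tfrac{(1-R)(1-\mu^2)}{2}}\,\ket g\bra g ,
\end{equation}
corresponding to leakage and spontaneous emission. After the phase correction, the populations are unchanged and the coherence of dipole $j$ is multiplied by $\mu$.

The two basis states of a given parity differ in both dipoles. Each failure therefore multiplies their coherence by $\mu$, whichever cavity was responsible. Summing over the number of failures leaves the coherence
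\begin{equation}
V=\sum_{n=0}^\infty R(1-R)^n\mu^n=\frac{R}{1-(1-R)\mu}.
\end{equation}
The complete operation is an ideal parity measurement followed by a phase flip with probability $\epsilon=(1-V)/2$. With Eq.~(\ref{eq:mu}) we obtain
\begin{equation}
\epsilon=\frac{8}{16+C(1-R)(1+\mu)} .
\label{eq:eps}
\end{equation}
The mean number of attempts is $1/R$. On resonance Eq.~(\ref{eq:eps}) gives the familiar scaling, $\epsilon=2/(\sqrt{1+C}+3)$. For large $C$ and $R=1/2$ it gives $\epsilon\approx8/C$. As $R\to0$ the cavities approach critical coupling, $\mu\to1$, and $\epsilon$ tends to Eq.~(\ref{eq:main}).

For unequal cavities we give both the same $R$ and equalize the phases of $r$. Then $\mu$ is replaced by $(\mu_1+\mu_2)/2$ in $V$, and $1/V-1\to4/C_1+4/C_2$. This gives Eq.~(\ref{eq:main}) with
\begin{equation}
\frac{2}{C}=\frac1{C_1}+\frac1{C_2}.
\label{eq:harm}
\end{equation}
Since the scattering amplitudes are continuous in frequency, pulses of finite length reproduce these results to any desired accuracy.

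We now show that Eq.~(\ref{eq:main}) cannot be improved. Earlier bounds relate an optical signal to the number of scattered or absorbed photons~\cite{Hope,Massar}. We need instead a bound on the coherence that survives when lost photons may be corrected for. Our argument uses three known tools: the freedom to process the reservoirs~\cite{Escher}, a two-sided master equation for overlaps~\cite{Molmer}, and a fictitious absorber placed in the emitted field~\cite{Stannigel}.

Let the apparatus $A$ consist of the two cavity modes, the waveguides, and any other systems we wish to use. It starts in a state independent of the qubits, which we take to be pure. It evolves for a finite time under an arbitrary Hamiltonian $H_A(t)$, with finite mean photon numbers, after which the cavities and dipoles relax. Measurement and feedback are included by keeping the records in $A$. This covers squeezed and entangled light, multiple passes, time dependent tuning and coupling, and error correction of the cavity fields. Schemes without a fixed duration are limits of truncated ones. The restrictions are that the dipoles are reached only through their cavities, and that the leaky modes and spontaneous emission modes form an inaccessible environment $E$, initially in vacuum. At the end we allow any correction on $A$ and the qubits. Phase corrections such as ours can be postponed until then.

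The qubit basis states $x\in\{gg,gm,mg,mm\}$ are preserved, and each leads to a final state $\Psi_x$ of $A$ and $E$. The result $k$ is read with projectors $M_k$ on $A$. We describe the quality of the measurement by
\begin{equation}
B=\max_{x,y}\sum_k\|M_k\Psi_x\|\,\|M_k\Psi_y\| ,
\end{equation}
where $x$ and $y$ have opposite parity. A perfect measurement has $B=0$. One that is correct with probability $P$ and otherwise reports no result has $B\leq1-P$.

Let $\bar x$ be $x$ with both qubits flipped. After the inputs $(\ket x\pm\ket{\bar x})/\sqrt2$, the two states of the qubits and $A$ have trace distance
\begin{equation}
V_x=\big\|{\rm Tr}_E\ket{\Psi_x}\bra{\Psi_{\bar x}}\big\|_1=\max_W|\bra{\Psi_{\bar x}}W\ket{\Psi_x}| ,
\end{equation}
where $W$ is a unitary on $A$. They can be distinguished with probability at most $(1+V_x)/2$~\cite{Helstrom}. No correction can restore these two orthogonal inputs with a higher mean fidelity, so
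\begin{equation}
\epsilon\geq\frac12-\frac{V_{gg}+V_{gm}}{4}.
\label{eq:helstrom}
\end{equation}

To relate $V_x$ to $B$, we introduce an auxiliary evolution. We work in the frames of the dipoles and include the cavity detunings in $H_A$. To each cavity mode $b$ we attach a mode $s$, initially empty, and define
\begin{eqnarray}
G_x&=&-iH_A-\sum_{j=1,2}\left(\frac\kappa2 b^\dagger b+\alpha s^\dagger s+u\,s^\dagger b+v\,b^\dagger s\right)_j,\label{eq:G}\\
L_{x,j}&=&\left(\sqrt\kappa\,b+w\,s\right)_j .
\end{eqnarray}
The real constants $\alpha$, $v$ and $w$ depend on whether $x_j$ is $g$ or $m$. We require that $u$ does not, and that
\begin{equation}
\sqrt\kappa\,w=u+v .
\label{eq:constraint}
\end{equation}
As in quantum trajectory theory~\cite{Carmichael}, we define a vector $\Phi_x(t)$ through its components with reservoir photons emitted at given times before $t$. Each component is obtained by propagating the initial state with $G_x$ and applying $L_{x,j}$ at every emission from cavity $j$. Summing over emission times gives
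\begin{eqnarray}
\frac{d}{dt}\ip{\Phi_y}{\Phi_x}&=&\bra{\Phi_y}G_y^\dagger+G_x+\sum_jL_{y,j}^\dagger L_{x,j}\ket{\Phi_x}\nonumber\\
&=&-\sum_jD^{(j)}_{x_jy_j}\ip{s_j\Phi_y}{s_j\Phi_x},
\label{eq:overlap}
\end{eqnarray}
where
\begin{equation}
D_{x_jy_j}=\alpha_{x_j}+\alpha_{y_j}-w_{x_j}w_{y_j}.
\end{equation}
The Hamiltonian $H_A$ and the terms $b^\dagger b$ cancel identically, and the terms $b^\dagger s$ and $s^\dagger b$ cancel by Eq.~(\ref{eq:constraint}). Thus the choice of probe has dropped out. All overlaps start at unity. We write $\Phi_x$ without an argument for the limit $t\to\infty$, when all modes have emptied.

First, consider the weak excitation limit used in Ref.~\cite{Waks}, where the dipole inversion is replaced by $-1$ and the dipole is a harmonic oscillator. This is exact when a cavity and its dipole never hold more than one quantum, as in our scheme. The physical evolution then has a generator of the form (\ref{eq:G}). For $x_j=g$, after absorbing a phase in $s$, it has $\alpha=\tau/2$, $u=-v=g$, and two jump operators $\sqrt\kappa\,b$ and $\sqrt\tau\,s$. For $x_j=m$ it has $v=0$ and the single jump operator $\sqrt\kappa\,b$.

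Let $\varphi_x$ denote the final emission amplitudes obtained by inserting just $b$ at each emission time. They depend on $u$ and $v$ only through $uv$, because a rescaling of $s$ leaves both $b$ and the vacuum of $s$ unchanged. When $v=0$ they do not depend on $\alpha$ or $u$, because $s$ does not act back on the cavity. Now insert $s$ at a time $t$, among any other insertions of $b$ and $s$. The derivative of this amplitude with respect to $t$ is an insertion of $[s,G_x]=-\alpha s-ub$. The amplitude vanishes at $t=0$, and is continuous because $s$ commutes with the other insertions. We may therefore replace
\begin{equation}
s(t)\to-u\int_0^te^{-\alpha(t-t')}\,b(t')\,dt' .
\end{equation}
After a Fourier transform, each jump operator acts as $b$ times a linear filter.

In particular, $\Phi_x$ is obtained from $\varphi_x$ by multiplying by
\begin{equation}
o(\omega)=\sqrt\kappa-\frac{wu}{\alpha-i\omega}
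\end{equation}
for every emitted photon. The physical state $\Psi_x$ is obtained in the same way. There each photon has amplitude $\sqrt\kappa$ in the leaky modes and, if $x_j=g$, amplitude $-g\sqrt\tau/(\tau/2-i\omega)$ in the spontaneous emission modes. Its total weight is $\kappa$ for $m$ and $\kappa(1+f)$ for $g$, where $f=C\tau^2/(4\omega^2+\tau^2)$.

We now choose the constants, separately for each cavity and with its own value of $C$. Let
\begin{equation}
\xi=\sqrt{1+C/2},\qquad U=\frac{\tau\xi(\xi+1)}{2},\qquad D=\frac{\tau(\xi-1)}{2\xi},
\end{equation}
and take $u=\sqrt{\kappa U}$ together with
\begin{equation}
\begin{array}{llll}
g:\quad&\alpha=\tau/2,\quad&v=-g^2/u,\quad&w=\sqrt U/\xi,\\
m:\quad&\alpha=(U+D)/2,\quad&v=0,&w=\sqrt U .
\end{array}
\end{equation}
Equation~(\ref{eq:constraint}) holds because $\kappa U(1-1/\xi)=g^2$. These constants give the same $\varphi_x$ as the physical evolution. Substitution yields
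\begin{equation}
D_{gg}=D_{mm}=D,\qquad D_{gm}=\frac{\xi^2+1}{2}D=\left(1+\frac C4\right)D,
\label{eq:rates}
\end{equation}
and
\begin{equation}
\frac{|o_g|^2}{\kappa}=\frac{4\omega^2+\xi^2\tau^2}{4\omega^2+\tau^2}=1+\frac f2,\qquad
\frac{|o_m|^2}{\kappa}=\frac{4\omega^2+(U-D)^2}{4\omega^2+(U+D)^2}.
\end{equation}

These filters have two useful properties. The first is that neither exceeds the corresponding physical weight. Hence $\Phi_x=Q_x\Psi_x$, where $Q_x$ acts on $E$ alone and has norm at most one. Since $Q_x$ commutes with $M_k$, states of opposite parity satisfy
\begin{equation}
|\ip{\Phi_y}{\Phi_x}|=\Big|\sum_k\ip{Q_yM_k\Psi_y}{Q_xM_k\Psi_x}\Big|\leq B .
\label{eq:B}
\end{equation}

The second property is $|o_go_m|\geq\kappa$. To see this, note that $4UD=(\xi^2-1)\tau^2$. The numerator of $|o_go_m|^2/\kappa^2$ then exceeds the denominator by $\tau^2[\xi^2(U-D)^2-(U+D)^2]$. This is positive because
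\begin{equation}
\xi(U-D)-(U+D)=\frac{\tau(\xi^2-1)^2}{2\xi}>0 .
\end{equation}
In each cavity, one of $x$ and $\bar x$ has the dipole in $m$. Only the leaky modes therefore contribute to $\bra{\Psi_{\bar x}}W\ket{\Psi_x}$, with a factor $\kappa$ per photon. This matrix element equals $\bra{\Phi_{\bar x}}WY\ket{\Phi_x}$, where $Y$ multiplies each photon by $\kappa/(o_{\bar x_j}^*o_{x_j})$. As $Y$ has norm at most one,
\begin{equation}
V_x\leq\|\Phi_x\|\,\|\Phi_{\bar x}\|\leq\frac{\|\Phi_x\|^2+\|\Phi_{\bar x}\|^2}{2}.
\label{eq:V}
\end{equation}

It remains to integrate Eq.~(\ref{eq:overlap}). Define $d_{x,j}=D^{(j)}\int_0^\infty\|s_j\Phi_x(t)\|^2dt$. Let $d_j$ be its average over the four $x$, and let $d=d_1+d_2$. Setting $y=x$ gives $\|\Phi_x\|^2=1-d_{x,1}-d_{x,2}$, so Eqs.~(\ref{eq:helstrom}) and (\ref{eq:V}) imply $\epsilon\geq d/2$. If $x$ and $y$ differ only in dipole 1, Eqs.~(\ref{eq:rates}) and (\ref{eq:B}) and the Cauchy-Schwarz inequality give
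\begin{equation}
1-B\leq\left(1+\frac{C_1}{4}\right)\frac{d_{x,1}+d_{y,1}}{2}+\frac{d_{x,2}+d_{y,2}}{2}.
\end{equation}
We average over the two such pairs, and do the same for dipole 2, to find
\begin{equation}
1-B\leq d+\frac{C_j}{4}\,d_j,\qquad j=1,2 .
\label{eq:two}
\end{equation}
Multiplying by $4/C_j$, adding, and using Eq.~(\ref{eq:harm}) gives $d\geq8(1-B)/(C+8)$. We conclude that
\begin{equation}
\epsilon\geq\frac{4(1-B)}{C+8}.
\label{eq:bound}
\end{equation}
At $B=0$ this proves Eq.~(\ref{eq:main}). It also fixes the whole tradeoff between fidelity and success probability. An unambiguous measurement that succeeds with probability $P$ has $\epsilon\geq4P/(C+8)$, and running our scheme with probability $P$ approaches this value.

We now go back and remove the weak excitation approximation. The filter argument fails for a saturable dipole. Equation~(\ref{eq:overlap}) still holds when $s$ is a two-level lowering operator, however, because it does not use the commutation relations of $s$. For every dipole in $g$ we take the physical values $\alpha=\tau/2$ and $u=-v=g$, with $w=0$. This selects the part of $\Psi_x$ with no spontaneous emission, and gives $D_{gg}=\tau$.

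Suppose that $x_1=g$, and that $y$ is obtained from $x$ by changing this dipole to $m$. For cavity 1 in $y$ we take
\begin{equation}
u=g,\qquad v=0,\qquad w=\frac{g}{\sqrt\kappa},\qquad\alpha=w^2+\frac\tau2 .
\end{equation}
These are the equations of a cascaded system~\cite{Gardiner,Carmichael}, in which the leaked light drives a fictitious two-level emitter. The emitter radiates back into the same field at the rate $w^2$. It also decays at the rate $2\alpha-w^2$ into a separate reservoir, which is projected onto vacuum. If $x_2=m$ we omit $s_2$ from both states. Both $\Phi_x$ and $\Phi_y$ again result from operations on $E$ of norm at most one, so Eq.~(\ref{eq:B}) applies. For cavity 1 we have $D_{mm}=D_{gm}=K_1\tau$, where $K_j=1+C_j/4$.

Let $p_{x,j}=D^{(j)}_{x_jx_j}\int_0^\infty\|s_j\Phi_x(t)\|^2dt$. The sum $p_x=p_{x,1}+p_{x,2}=1-\|\Phi_x\|^2$ is the probability of at least one spontaneous emission, and likewise $p_{y,1}+p_{y,2}\leq1$. Two applications of the Cauchy-Schwarz inequality to Eq.~(\ref{eq:overlap}) give
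\begin{equation}
1-B\leq\sqrt{K_1p_{x,1}p_{y,1}}+\sqrt{p_{x,2}p_{y,2}}\leq\sqrt{K_1p_{x,1}+p_{x,2}} .
\end{equation}
The same holds with the dipoles interchanged. For $x=gg$, combining the two inequalities as we did in Eq.~(\ref{eq:two}) gives $p_{gg}\geq8(1-B)^2/(C+8)$. For the odd states we obtain
\begin{equation}
p_{gm}+p_{mg}\geq(1-B)^2\left(\frac1{K_1}+\frac1{K_2}\right)\geq\frac{8(1-B)^2}{C+8},
\end{equation}
where we used $1/K_j\geq(4/C_j)/(1+8/C)$. Terms with a spontaneously emitted photon do not contribute to $V_x$. Therefore $V_{gg}\leq\sqrt{1-p_{gg}}$ and $V_{gm}\leq\sqrt{(1-p_{gm})(1-p_{mg})}$, and Eq.~(\ref{eq:helstrom}) yields
\begin{equation}
\epsilon\geq\frac{2(1-B)^2}{C+8}
\end{equation}
at any intensity. For saturable dipoles the optimum at $B=0$ thus lies between $2/(C+8)$ and $4/(C+8)$. We have not determined whether saturation can gain any part of this factor of two. Neither bound covers schemes that drive the dipoles directly during the parity measurement, or that use additional levels.

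The application to repeaters follows the construction of Ref.~\cite{Waks}. We measure the parity, apply Hadamard rotations to both dipoles, measure the parity again, and undo the rotations. Both parity results are exact. A phase flip in the first step changes the sign of the Bell state and produces a wrong label, while one in the second step affects only the state left behind. The Bell measurement therefore always gives a result, and misidentifies the state with probability $\epsilon$. It both identifies and preserves the input with probability $(1-\epsilon)^2$. Because Eq.~(\ref{eq:helstrom}) is a bound on discrimination, Eq.~(\ref{eq:bound}) also limits the misidentification probability of any Bell measurement that begins with a weakly exciting parity check.

To illustrate the performance we use the parameters of Ref.~\cite{Waks}, namely $g=330$~GHz, $\kappa=100$~GHz and $\tau=1$~GHz, so that $C\approx4400$. That work reports a fidelity of about $90\%$ at a success probability of about $95\%$. A single photon at the best resonant coupling is lost with probability $5.9\%$, and the resonant limit of Eq.~(\ref{eq:eps}) is $\epsilon=2.9\%$. With $R=1/2$, Eq.~(\ref{eq:point}) gives $\kappa_e\approx300$~GHz, $\Delta_c\approx140$~GHz and $\Delta_d\approx380$~GHz. The measurement then uses two photon pairs on average and has $\epsilon=0.18\%$. The limit set by Eq.~(\ref{eq:main}) is $0.092\%$.

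These figures assume long pulses, no pure dephasing, and ideal optics outside the cavities. If $\ket e$ can also decay to $\ket m$, the added error is at most the probability of a spontaneous emission. By Eq.~(\ref{eq:mu}) this is at most $16/[C(1-R)]$, so the scaling is unchanged. External loss is more serious, because it is mistaken for leakage and cannot be removed by postselection. If each attempt suffers an external loss or a missed detection with probability $\ell$, a run is free of such events with probability at least $1-\ell/R$, and the error grows by at most $\ell/R$. The scheme thus improves on the resonant one with ideal optics once $\ell$ is small compared to $1/\sqrt C$, and reaches the $1/C$ scaling when $\ell$ is of order $1/C$. In that regime, a tenfold reduction of the error requires a tenfold increase in the cavity quality factor, instead of the hundredfold increase needed on resonance.

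\end{document}
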